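\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\head}[1]{\par\vspace{3mm}\noindent\textbf{#1}\par\nopagebreak\vspace{1mm}}

\title{\bf The topological signature determines\\ a hyperbolic universe for almost every observer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inverse problem for the topological signature of cosmic crystallography is studied for Robertson-Walker universes with closed orientable hyperbolic spatial sections. It is shown that the signature at any one survey depth determines the translation length, the twist angle and the distance to the axis of every covering isometry that produces multiple images, and that it contains no other information. For almost every observer, the signature at a depth $a\geq 24D+15$, where $D$ is the diameter of space in curvature units, determines the manifold and the position of the observer up to isometry. The linear dependence on $D$ cannot be improved. The Seifert-Weber space, seen from its centre, is already characterized at the depth $a=1.44$ of earlier simulations. We also show that some observers must be excluded, by constructing arbitrarily many non-homeomorphic universes whose signatures agree at every depth.
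\end{abstract}

\section{Introduction}
\label{intro}

On large scales the universe is well modelled by a Robertson-Walker (RW) spacetime. For negative spatial curvature its line element is
\begin{equation}
ds^2=dt^2-R^2(t)\,[\,d\chi^2+\sinh^2\!\chi\,d\Omega^2\,]\;.
\end{equation}
This expression leaves the global shape of space undecided. Any quotient $M=H^3/\Gamma$ of hyperbolic space by a discrete, freely acting group of isometries is compatible with it. When $\Gamma$ is not trivial, a deep enough survey records some sources more than once (see \cite{Copi} for a recent review). In this article a \emph{universe} is a pair $(M,o)$, where $M$ is closed and orientable and $o\in H^3$ represents the observer. Lengths are in units of the curvature radius.

Cosmic crystallography \cite{LeLaLu} searches for repeated images in the pair separation histogram (PSH) of a catalogue. Spikes of topological origin in a PSH come only from Clifford translations, so hyperbolic universes have none \cite{GTRB}. To bring out the effect of the other isometries, Gomero, Rebou\c{c}as and Teixeira \cite{GRT,GRT01} introduced the \emph{topological signature}
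\begin{equation}\label{defsig}
\varphi^S=(n-1)\,[\,\Phi_{exp}-\Phi^{sc}\,]=\varphi^U+\varphi^\Gamma\;.
\end{equation}
Here $n$ is the number of images, $\Phi_{exp}$ is the expected PSH, and $\Phi^{sc}$ is its simply connected counterpart. The two terms on the right come from uncorrelated and from correlated pairs. These authors obtained $\varphi^S$ by simulation for three manifolds, one of them the hyperbolic Seifert-Weber space.

The direct problem of computing the signature of a given universe was also studied analytically. Bernui and Teixeira found $\Phi^{sc}$ \cite{BT99} and the contributions of Euclidean isometries \cite{BT00}. Teixeira \cite{Tei} found those of hyperbolic isometries and assembled $\varphi^\Gamma$ for the Seifert-Weber space. Other approaches use more of the catalogue than its mean histogram, such as repeated separations \cite{UzLeLu} or individually identified images \cite{Gom}.

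None of these works shows that different universes have different signatures, although the proposed use of $\varphi^S$, comparison with a library of patterns, rests on this property. We know of no earlier uniqueness theorem or counterexample for hyperbolic universes. There are two difficulties. The signature is a single curve in which many broad contributions overlap. Moreover, no individual contribution carries any information on directions in the sky.

In this article we overcome both difficulties. We prove that:
\begin{enumerate}
\item[(i)] for every observer and every depth, the signature can be resolved in only one way into contributions of single isometries (Theorem~\ref{thm1});
\item[(ii)] for almost every observer, the signature at a depth linear in the diameter determines $(M,o)$ among all universes (Theorem~\ref{thm2});
\item[(iii)] the Seifert-Weber universe of \cite{GRT} is determined at the depth used there (Theorem~\ref{thm3});
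\item[(iv)] for special observers, arbitrarily many different topologies can share their signature at all depths (Theorem~\ref{thm4}).
\end{enumerate}

Some of the ideas have precedents outside cosmology. Genericity is used to recover Euclidean point configurations from unlabelled lengths in \cite{GGTZ}. Wyman and Xi \cite{WX} asked whether local spectral data locate a point on a known manifold. The construction behind (iv) is a variant of Sunada's method \cite{Sun} with a base point. Other pointed variants give homophonic drums \cite{BCDS} and cospectral points on a single manifold \cite{FKX}.

The paper is arranged as follows. Section~\ref{sig} fixes the statistical model and establishes (i). Section~\ref{top} passes from isometries to the manifold and establishes (ii)--(iv). Section~\ref{remarks} summarizes the results and their limitations.

\section{Topological signature}
\label{sig}

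In this section we write the signature, including its uncorrelated part, as a sum over isometries. We then prove that the terms can be recovered from the sum.

The observed universe is the ball $\mathcal B_a\subset H^3$ with centre $o$, radius $a$ (the \emph{depth}) and volume $v$. Put $|g|=d(o,go)$. An element $g\neq1$ of $\Gamma$ is \emph{visible} if $|g|<2a$, that is, if the lens $\mathcal L_g=\mathcal B_a\cap g^{-1}\mathcal B_a$ has positive volume. There are finitely many visible isometries, and sums over $g$ run over them.

Every $g\neq1$ is a screw motion with translation length $\ell>0$ and unsigned twist angle $\theta\in[0,\pi]$. A point $x$ at distance $r$ from its axis satisfies
\begin{equation}\label{disp}
\cosh d(x,gx)=\cosh\ell\,\cosh^2 r-\cos\theta\,\sinh^2 r\;.
\end{equation}
If $\rho$ is the distance from $o$ to the axis, we call $(\ell,\theta,\rho)$ the \emph{type} of $g$. The type determines $g$ up to conjugation by an isometry fixing $o$. In particular it determines $|g|$.

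Let $\nu_g=\mathrm{vol}(\mathcal L_g)/v$. We need three probability densities in the separation $s$, all points being uniform and independent:
\begin{itemize}
\item $\Phi^{sc}$, the density of $d(x,y)$ for $x,y\in\mathcal B_a$;
\item $\Phi^g$, the density of $d(x,gx)$ for $x\in\mathcal L_g$;
\item $\Psi^g$, the density of $d(x,y)$ for $x\in\mathcal L_g$, $y\in\mathcal B_a$.
\end{itemize}
For fixed $a$, the quantities $\nu_g$, $\Phi^g$ and $\Psi^g$ depend only on the type of $g$.

\head{The mean histogram}

We use the ensemble of the simulations in \cite{GRT}, without binning. There are $n_s$ independent uniform seeds in $M$, and the catalogue lists all their $n$ images in $\mathcal B_a$. The mean of $n$ is $\bar n=n_sv/V$, where $V=\mathrm{vol}(M)$. A seed with an image at $x\in\mathcal B_a$ has $m(x)=1+\sum_g 1_{\mathcal L_g}(x)$ images in all.

Let $X_j$ be the number of images of $n_s-j$ seeds, and put $W_j(k)=E[\,(X_j+k)^{-1}(X_j+k-1)^{-1}]$. Normalize each PSH by its own number of pairs, setting it to zero if $n<2$. Separating pairs that come from two seeds from those that come from one gives
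\begin{align}
\Phi_{exp}(s)={}&\frac{n_s(n_s-1)}{V^2}\iint_{\mathcal B_a^2}W_2(m(x)+m(y))\,\delta(s-d(x,y))\,dx\,dy\nonumber\\
&+\frac{n_s}{V}\sum_g\int_{\mathcal L_g}W_1(m(x))\,\delta(s-d(x,gx))\,dx\;.\label{mean}
\end{align}
The $X_j$ are sums of bounded independent variables. Hoeffding's inequality therefore gives $\bar n^2W_1(k)\to1$ and $\bar n^3[W_2(k)-W_2(2)]\to-2(k-2)$ as $n_s\to\infty$. Hence
\[
\bar n\,\Phi_{exp}=c\,\Phi^{sc}+\sum_g\nu_g(\Phi^g-4\Psi^g)+o(1)
\]
in $L^1$. The constant $c$ is fixed by the total mass of $\Phi_{exp}$, which is $1$ up to an exponentially small error. Thus $(\bar n-1)[\Phi_{exp}-\Phi^{sc}]$ tends to $\varphi^S=\varphi^U+\varphi^\Gamma$, with
\begin{equation}\label{sigformula}
\varphi^U=-4\sum_g\nu_g\,[\Psi^g-\Phi^{sc}]\;,\qquad
\varphi^\Gamma=\sum_g\nu_g\,[\Phi^g-\Phi^{sc}]\;.
\end{equation}
The second expression is that of \cite{GRT}. As in \cite{Tei}, we take this limit as the definition of the signature.

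One may instead average the pair counts first and normalize afterwards. This replaces both weights in (\ref{mean}) by $1/E[n(n-1)]$, and then $\Phi_{exp}-\Phi^{sc}=\bar n\,\varphi^\Gamma/E[n(n-1)]$ exactly, for every $n_s\geq2$. All our theorems hold, with the same proofs, if the signature is taken to be $\varphi^\Gamma$.

Call a function on $(0,\infty)$ a \emph{background} if $(0,\infty)$ can be cut into finitely many intervals on each of which it agrees with a function analytic on all of $(0,\infty)$. Both $\Psi^g$ and $\Phi^{sc}$ are backgrounds. Indeed, put $C=\cosh a$. The part of a sphere of radius $\chi$ that lies in a ball of radius $a$, the two centres being a distance $b$ apart, has area
\[
\Sigma(\chi,b)=\frac{2\pi\sinh\chi}{\sinh b}\,\big[\min(C,\cosh(\chi+b))-\min(C,\cosh(\chi-b))\big]\;.
\]
Consequently
\begin{equation}
v^2\nu_g\Psi^g(s)=\int_0^a\Sigma(\chi,|g|)\,\Sigma(s,\chi)\,d\chi\;.
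\end{equation}
The factors $\sinh\chi$ cancel. Finitely many straight lines cut the $(\chi,s)$ plane into cells on each of which the integrand is given by an entire function, so the integral is piecewise entire. For $\Phi^{sc}$, replace $\Sigma(\chi,|g|)$ by $4\pi\sinh^2\chi$.

We can now state the first result.

\begin{theorem}\label{thm1}
Fix $a>0$. No nontrivial linear combination of densities $\Phi^g$ of distinct visible types is a background. Consequently, two universes have the same signature at depth $a$ if and only if their visible isometries have the same types, with the same multiplicities.
\end{theorem}

The second sentence follows from the first by subtracting the expressions (\ref{sigformula}) for the two universes. To prove the first, we continue $\Phi^g$ analytically past the upper end of its support and read the type from the singularities of the continuation.

\head{Cylindrical sections of the lens}

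This description of $\Phi^g$, up to (\ref{axial}), follows \cite{Tei}. Put $p=\ell/2$, $q=\theta/2$ and $\Delta=\cosh\ell-\cos\theta$. Choose cylindrical coordinates $(r,z,\phi)$ about the axis of $g$ in which the two balls forming $\mathcal L_g$ have centres $(\rho,p,q)$ and $(\rho,-p,-q)$. By (\ref{disp}) we may replace $r$ by $u=\cosh d(x,gx)$. The volume element becomes $du\,dz\,d\phi/(2\Delta)$. The functions $A=\cosh\rho\cosh r$ and $B=\sinh\rho\sinh r$ satisfy
\begin{equation}\label{AB}
A^2=\frac{\cosh^2\rho}{\Delta}\,(u-\cos\theta)\;,\qquad
B^2=\frac{\sinh^2\rho}{\Delta}\,(u-\cosh\ell)\;.
\end{equation}
Let
\[
f_u(z,\phi)=A\cosh z-B\cos\phi\;,\qquad K_u=\{f_u\leq C\}\;,\qquad \mathbf e=(p,q)\;.
\]
The section of the lens at level $u$ is $(K_u+\mathbf e)\cap(K_u-\mathbf e)$. If $S_g(u)$ is its area for the measure $dz\,d\phi$, then
\begin{equation}\label{PhiS}
v\,\nu_g\,\Phi^g(s)=\frac{\sinh s}{2\Delta}\,S_g(\cosh s)\;.
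\end{equation}

The average of the two inequalities defining the section is
\[
A\cosh p\cosh z-B\cos q\cos\phi\leq C\;.
\]
So the section is non-empty exactly when $f_u(\mathbf e)\leq C$. Now $f_u(\mathbf e)=\cosh(|g|/2)\cosh(r-r_0)$, with $\tanh r_0=\tanh\rho\cos q/\cosh p$. Since $|g|<2a$, the support of $S_g$ ends at a value $u_1$, corresponding to some $r_1>r_0$, where $f_u(\mathbf e)=C$ and $\partial_uf_u(\mathbf e)>0$.

Let $u_*$ be the value of $u$ at $r=\rho+a$:
\begin{equation}\label{ustar}
u_*=\cos\theta+\Delta\cosh^2(\rho+a)\;.
\end{equation}
From $\cosh(r_1-\rho)=f_{u_1}(0,0)<C$ we get $|r_1-\rho|<a$. Thus $u_1<u_*$, and $f_u(0,0)<C$ for $u_1\leq u<u_*$.

If $\rho=0$ the section is a band, and for $\cosh\ell<u<u_1$
\begin{equation}\label{axial}
S_g=2\pi\,[\,2\arcosh(C/A)-\ell\,]\;,\qquad
\frac{dS_g}{du}=-\frac{2\pi\sqrt{u_*-\cos\theta}}{(u-\cos\theta)\sqrt{u_*-u}}\;.
\end{equation}
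If $\rho>0$, then for $u$ slightly below $u_*$ the set $K_u$ is a small strictly convex oval. Let $O_g(u)$ be its area. The next two lemmas treat this case.

\head{Continuation beyond the support}

\begin{lemma}\label{lem1}
Let $\rho>0$. Then $O_g$ extends analytically across $u_*$. There is a function $Y_g$, analytic on an open interval containing $[u_1,u_*)$, such that
\begin{align}
S_g(u)&=n_g\,(u_1-u)^{3/2}\,Y_g(u)&&\text{just below }u_1,\label{edge}\\
(u-u_1)^{3/2}\,Y_g(u)&=\pi^{-1}O_g(u)\log(u_*-u)+E_g(u)&&\text{just below }u_*.\label{log}
\end{align}
Here $E_g$ is analytic at $u_*$, and $n_g$ is $2$ if $\theta=\pi$ and $1$ otherwise.
\end{lemma}

\begin{proof}
Consider the family of sets $(K_u+\lambda\mathbf e)\cap(K_u-\lambda\mathbf e)$. Put $y=\lambda^2$ and
\[
P=A\,\frac{\sinh\lambda p}{\lambda}\;,\qquad Q=B\,\frac{\sin\lambda q}{\lambda}\;.
\]
These functions and $f_u(\lambda\mathbf e)$ are entire in $y$. Moreover $\partial_yf_u(\lambda\mathbf e)=(pP+qQ)/2>0$ for $0\leq y\leq1$. The equation $f_u(\lambda\mathbf e)=C$ therefore defines an analytic function $y=\Lambda(u)$ near $[u_1,u_*]$. We have $0<\Lambda<1$ on $(u_1,u_*)$, while $\Lambda-1$ has a simple zero at $u_1$ and $\Lambda$ has a simple zero at $u_*$.

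Add and subtract the equations of the two boundary curves. One finds that the curves meet at $\pm(z_1,-\phi_1)$, where $z_1=\arsinh(Q\sqrt\kappa)$ and $\phi_1=\arcsin(P\sqrt\kappa)$, whenever $\kappa\geq0$ solves
\begin{equation}\label{kappa}
A\cosh(\lambda p)\sqrt{1+\kappa Q^2}-B\cos(\lambda q)\sqrt{1-\kappa P^2}=C\;.
\end{equation}

We solve this equation on the compact set
\[
\Omega=\{(y,u):\ u_1\leq u\leq u_*,\ \Lambda(u)\leq y\leq1\}\;.
\]
There its left side has positive $\kappa$-derivative on $-Q^{-2}<\kappa<P^{-2}$, the lower end being $-\infty$ if $q=0$. Its limit at the lower end is at most $0$, and its value at $\kappa=0$ is $f_u(\lambda\mathbf e)\geq C$. So there is a unique solution, and it satisfies $\kappa\leq0$.

By the implicit function theorem, $\kappa$ is analytic near $\Omega$. It vanishes only on $y=\Lambda(u)$, where $\partial_y\kappa<0$. Thus $\kappa/(\Lambda-y)$ is positive and analytic near $\Omega$. The quotients $z_1/\sqrt\kappa$ and $\phi_1/\sqrt\kappa$ are real analytic throughout $-Q^{-2}<\kappa<P^{-2}$. Hence
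\begin{equation}\label{G}
p\,\phi_1+q\,z_1=\sqrt{\Lambda(u)-y}\;G(y,u)\;,
\end{equation}
with $G$ real analytic near $\Omega$.

At $u=u_1$ the section of the lens is the origin alone, unless $\theta=\pi$. In that case it also contains $(0,\pi)$, and the symmetry $\phi\mapsto\pi-\phi$ exchanges the two points. The curvature of $\partial K_{u_1}$ at $\pm\mathbf e$ is a positive multiple of $AQ^2\cosh p+BP^2\cos q>0$.

Therefore, for $(y,u)$ near $(1,u_1)$ with $y<\Lambda$, the part of our set near the origin is a convex bigon with corners $\pm(z_1,-\phi_1)$. The same holds near $(0,u_*)$ for $0<y<\Lambda$, because $K_u$ is then a strictly convex oval. In both cases the bigon shrinks to a point at $y=\Lambda$.

As $\lambda$ grows, each of its two arcs moves inwards with velocity $\pm\mathbf e$. It sweeps area at the rate $|\mathbf e\wedge(2z_1,-2\phi_1)|=2(p\phi_1+qz_1)$. Integrating in $\lambda$ and using (\ref{G}), we get
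\begin{equation}\label{areas}
S_g=2n_g\int_1^\Lambda\sqrt{\Lambda/y-1}\;G\,dy\;,\qquad
O_g=2\int_0^\Lambda\sqrt{\Lambda/y-1}\;G\,dy\;,
\end{equation}
just below $u_1$ and just below $u_*$, respectively.

The substitution $y=1+(\Lambda-1)\xi$ in the first integral gives (\ref{edge}), with
\[
Y_g=2\Big(\frac{\Lambda-1}{u_1-u}\Big)^{3/2}\int_0^1\sqrt{1-\xi}\;y^{-1/2}\,G(y,u)\,d\xi\;.
\]
This function is analytic near $[u_1,u_*)$. For $u_1<u<u_*$, undoing the substitution gives
\begin{equation}\label{cont}
(u-u_1)^{3/2}\,Y_g=2\int_\Lambda^1\sqrt{1-\Lambda/y}\;G\,dy\;.
\end{equation}

Choose $\epsilon>0$ so small that $G=\sum_jG_j(u)y^j$, with $|G_j|\leq\mathrm{const}\cdot(2\epsilon)^{-j}$ for complex $u$ near $u_*$. The part of (\ref{cont}) over $[\epsilon,1]$ is analytic at $u_*$. On $[\Lambda,\epsilon]$ use $\sqrt{1-x}=\sum_kb_kx^k$, where $\sum|b_k|<\infty$, and integrate term by term. The terms with $k\neq j+1$ give
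\[
2\sum_{k\neq j+1}G_jb_k\,\frac{\Lambda^k\epsilon^{j+1-k}-\Lambda^{j+1}}{j+1-k}\;.
\]
This series converges uniformly for $|\Lambda|\leq\epsilon$, and so is analytic at $u_*$. The remaining terms give $2\log(\epsilon/\Lambda)\sum_jG_jb_{j+1}\Lambda^{j+1}$.

On the other hand, Euler's beta integral gives $\int_0^\Lambda\sqrt{\Lambda/y-1}\,y^jdy=-\pi b_{j+1}\Lambda^{j+1}$. Hence $O_g=-2\pi\sum_jG_jb_{j+1}\Lambda^{j+1}$. This proves the analyticity of $O_g$ and, since $\Lambda$ has a simple zero, also (\ref{log}).
\end{proof}

\begin{lemma}\label{lem2}
Let $\rho>0$. Then $O_g$ continues analytically along $[u_*,\infty)$ as
\begin{equation}\label{abel}
O_g(u)=\int\frac{\omega_g(\tau)\,d\tau}{\sqrt{u-\tau}}-\pi\log\frac{A^2}{B^2}\;.
\end{equation}
The function $\omega_g$ is integrable and has compact support in $[\cos\theta,u_*)$. It is analytic on $(\cos\theta,\cosh\ell)$, and tends to infinity as $\tau\uparrow\cosh\ell$.
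\end{lemma}

\begin{proof}
Take $u$ just below $u_*$, so that $A-B<C<A+B$. For $A-B<c\leq C$, the $c$-derivative of the area of $\{f_u\leq c\}$ is, with $x=B\cos\phi$,
\[
4\int_{A-c}^B\frac{dx}{\sqrt{(B^2-x^2)((x+c)^2-A^2)}}
=4\int_0^\infty\frac{d\xi}{\sqrt{\xi(\xi+4AB)(\xi+(A+B)^2-c^2)}}\;.
\]
Here $\xi=2A(A+B-c)(B-x)/(x+c-A)$. Put $\xi=4AB\sinh^2\eta$ and $J=(A+B)^2+4AB\sinh^2\eta$. The derivative becomes $4\int_{\mathbb R}(J-c^2)^{-1/2}d\eta$, whence
\begin{equation}\label{arcs}
O_g=4\int_{\mathbb R}\Big[\arcsin\frac{C}{\sqrt J}-\arcsin\frac{A-B}{\sqrt J}\Big]d\eta\;.
\end{equation}
With $\beta=\frac12\log(A/B)$, the second arcsine is $\arctan(\sinh\beta/\cosh\eta)$. Its integral is $\pi\beta$, as one sees by differentiating in $\beta$. This accounts for the logarithm in (\ref{abel}).

In the first term put $e^{2\eta}=Aw/[B(1-w)]$, with $0<w<1$. Then
\[
d\eta=\frac{dw}{2w(1-w)}\;,\qquad J=\frac{Z(w,u)}{w(1-w)}\;,\qquad Z(w,u)=wA^2+(1-w)B^2\;.
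\]
By (\ref{AB}), $Z$ is affine in $u$ with slope $k(w)=(w+\sinh^2\rho)/\Delta>0$. We use (\ref{AB}) to define $A^2$, $B^2$ and $Z$ for all real arguments. Apply the identity
\[
\arcsin\sqrt{X/Z}=\frac12\int_0^X\frac{d\zeta}{\sqrt{\zeta(Z-\zeta)}}
\]
with $X=C^2w(1-w)$, and substitute $\zeta=Z(w,\tau)$. Tonelli's theorem gives (\ref{abel}), with the integrable function
\begin{equation}\label{omega}
\omega_g(\tau)=\int_{0<Z(w,\tau)<C^2w(1-w)}\sqrt{\frac{k(w)}{Z(w,\tau)}}\;\frac{dw}{w(1-w)}\;.
\end{equation}
The domain of integration is empty for $\tau\leq\cos\theta$, where $Z\leq0$. It is also empty for $\tau$ near or above $u_*$, where $Z/[w(1-w)]\geq(A+B)^2>C^2$. So (\ref{abel}) is analytic along $[u_*,\infty)$.

For $\cos\theta<\tau<\cosh\ell$ we have $A^2>0>B^2$. Then $Z=(A^2-B^2)(w-w_0)$, with $w_0=-B^2/(A^2-B^2)\in(0,1)$. The concave quadratic $C^2w(1-w)-Z$ is positive at $w_0$ and negative at $1$, so it has a single simple zero $w_1$ between them. The domain in (\ref{omega}) is $(w_0,w_1)$. Both endpoints are analytic in $\tau$, and the substitution $w=w_0+(w_1-w_0)\xi$ shows that $\omega_g$ is analytic.

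Finally, let $\tau\uparrow\cosh\ell$. Then $w_0\to0$ and $A^2-B^2\to\cosh^2\rho$. The domain eventually contains the interval from $w_0$ to $(1+\frac12\cosh^{-2}\rho)\,w_0$. The integrand there is at least $\sqrt{k(0)}\,w^{-3/2}/C$. Thus $\omega_g\geq\mathrm{const}\cdot w_0^{-1/2}\to\infty$.
\end{proof}

\head{Proof of Theorem~\ref{thm1}}

Suppose there is a nontrivial relation. By (\ref{PhiS}), some sum $\sum c_gS_g$ over distinct types, with all $c_g\neq0$, agrees piecewise with functions analytic on $(1,\infty)$. Take the largest value of $u_1$ that occurs. Just below it only the types with this value contribute, and Lemma~\ref{lem1} gives
\[
(u_1-u)^{3/2}\sum_{\rho>0}c_gn_gY_g+\sum_{\rho=0}c_gS_g=b(u)\;,
\]
with $b$ analytic on $(1,\infty)$. The $Y_g$ and the expressions (\ref{axial}) are analytic at $u_1$. Separating integer from half-integer powers, we obtain
\begin{equation}\label{two}
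\sum_{\rho=0}c_gS_g=b\;,\qquad\sum_{\rho>0}c_gn_gY_g=0\;.
\end{equation}
At least one of these sums is non-empty.

Suppose the first is. Differentiate it and continue to the smallest $u_*$ occurring in it. By (\ref{axial}), cancellation of the square-root singularity requires
\[
\sum c_g\,\frac{\sqrt{u_*-\cos\theta_g}}{u-\cos\theta_g}\equiv0\;,
\]
summed over the types with this $u_*$. By (\ref{ustar}) these types have distinct twists. The poles are therefore distinct and the $c_g$ vanish, a contradiction.

Suppose the second sum is non-empty, and continue it to its smallest $u_*$. By (\ref{log}), cancellation of the logarithm requires $\sum c_gn_gO_g\equiv0$ over the types with this $u_*$. Continue this identity to large $u$ by Lemma~\ref{lem2}.

There the logarithm in (\ref{abel}) is a power series in $1/u$. The integral is $u^{-1/2}$ times a power series in $1/u$, whose coefficients are fixed nonzero multiples of the moments of $\omega_g$. Hence all moments of the compactly supported function $\sum c_gn_g\omega_g$ vanish, and so it is zero almost everywhere.

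Among the remaining types, keep those with the smallest $\cos\theta$. They alone contribute just above this value. By analyticity their combination vanishes all the way up to the smallest $\cosh\ell$ among them. Only one type has that $\ell$, since $u_*$, $\theta$ and $\ell$ determine $\rho$ through (\ref{ustar}). Its $\omega_g$ tends to infinity there, while the others stay bounded. This contradiction completes the proof. \qed

\section{Topology from the topological signature}
\label{top}

In this section we ask whether the list of types determines the universe. We treat in turn a generic observer in an arbitrary manifold, the central observer in the Seifert-Weber space, and a family of exceptional observers. Two universes are called isometric if there is an isometry of the manifolds, possibly reversing orientation, that matches the observers.

\head{Generic observers}

\begin{theorem}\label{thm2}
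Let $M$ be a closed orientable hyperbolic $3$-manifold of diameter $D$. For every $o$ outside a countable union of algebraic surfaces, and hence for almost every $o$, the following holds. If a universe $(M',o')$ has the same signature as $(M,o)$ at one depth
\[
a\geq24D+15\;,
\]
then $(M',o')$ is isometric to $(M,o)$.
\end{theorem}

Nothing is assumed about the size of $M'=H^3/\Gamma'$ or the position of $o'$. We use four standard facts about the covering group of such a manifold.
\begin{enumerate}
\item[(a)] For every $x\in H^3$, the elements with $d(x,gx)\leq2D$ generate $\Gamma$, since they include the face pairings of the Dirichlet domain.
\item[(b)] The group $\Gamma$ is conjugate to a group of matrices with algebraic entries \cite[Ch.~3]{MR}.
\item[(c)] The group $\Gamma$ is Zariski dense in $SO^+(3,1)$ \cite{Bor60}. By Burnside's theorem it therefore spans the space of real $4\times4$ matrices.
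\item[(d)] If $\gamma,h\in\Gamma$ do not commute, their lifts to $SL(2,\mathbb C)$ satisfy J{\o}rgensen's inequality $|\tr^2\gamma-4|+|\tr[\gamma,h]-2|\geq1$ \cite{Jor}.
\end{enumerate}

\begin{proof}
\emph{Step 1: the axes.} Realize $H^3$ as the upper sheet of $\langle x,x\rangle=1$ in Minkowski space, with $\cosh d(x,y)=\langle x,y\rangle$. To each isometry attach the quadratic form $q_g(x)=\langle x,gx\rangle$. Let $\mathbb A$ be the field of real algebraic numbers. By (b) we may assume that $\Gamma$ and $\Gamma'$ have entries in $\mathbb A$.

We require that no nonzero homogeneous polynomial over $\mathbb A$ vanish at $o$. This excludes countably many algebraic surfaces, and the condition does not involve $M'$.

Let $\mathcal Q$ be the ten-dimensional space of quadratic forms over $\mathbb A$. Evaluation at $o$ is injective on $\mathcal Q$. Take the generators (a) at $o$. The span of the words of length at most $k$ grows strictly with $k$ until it stabilizes. By (c), the words of length at most $15$ thus span all $4\times4$ matrices. These words satisfy $|g|\leq30D<2a$. So the numbers $1$ and $q_g(o)=\cosh|g|$, with $g$ visible, span the ten-dimensional $\mathbb A$-space $\mathcal Q(o)$.

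By Theorem~\ref{thm1}, each number $q_g(o)$ equals some $q_{g'}(o')$ with $g'\in\Gamma'$. Hence $\mathcal Q(o)$ lies in the $\mathbb A$-span of the ten products $y_iy_j$, $i\leq j$, of the coordinates of $o'$. These products must then be a basis of $\mathcal Q(o)$. Thus $y_iy_j=P_{ij}(o)$ for linearly independent forms $P_{ij}\in\mathcal Q$.

The identity $P_{ij}^2=P_{ii}P_{jj}$ holds at $o$, and therefore identically. If $P_{ii}$ were square-free it would divide $P_{ij}$ for $j\neq i$, contrary to independence. So $P_{ii}$ is a constant times the square of a linear form over $\mathbb A$. The constant is positive because $P_{ii}(o)=y_i^2>0$. Taking square roots gives $o'=To$ for a matrix $T$ over $\mathbb A$.

The identity $\langle Tx,Tx\rangle=\langle x,x\rangle$ holds at $o$, and therefore identically, so $T$ is an isometry of $H^3$. In the same way, $q_{g'}(o')=q_g(o)$ implies $q_{g'}\circ T=q_g$. After conjugating $\Gamma'$ by $T$ we may assume that $o'=o$ and that the visible elements of the two groups have the same forms.

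The form $q_g$ determines $g+g^{-1}$, whose eigenvalues and eigenspaces give $\ell$, $\theta$ and the axis. Let $\bar g$ be the screw motion with the same axis and translation as $g$ and the opposite twist. The screw motions with form $q_g$ are then $g^{\pm1}$ and $\bar g^{\pm1}$. We have shown:
\begin{equation}\label{mirror}
\text{if $g$ is visible in one group, then $g$ or $\bar g$ lies in the other.}
\end{equation}
It remains to fix the handedness of the twists.

\emph{Step 2: a gap.} From now on we use matrices in $SL(2,\mathbb C)$. If $SU(2)$ is the stabilizer of $x$, the operator norm satisfies $\|h\|^2=\|h^{-1}\|^2=e^{d(x,hx)}$.

Given $\gamma\neq1$ in $\Gamma$, take $x$ on its axis and make $\gamma$ diagonal. By (a) there is a non-diagonal $h\in\Gamma$ with $\|h\|\leq e^D$. Since $\tr[\gamma,h]-2=-h_{12}h_{21}(\tr^2\gamma-4)$, fact (d) gives
\begin{equation}\label{gap}
|\tr^2\gamma-4|\geq\tfrac12\,e^{-2D}\qquad(\gamma\in\Gamma,\ \gamma\neq1)\;.
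\end{equation}

\emph{Step 3: four nearly coaxial elements.} Let $g\in\Gamma$ have the least translation length $\ell$, so that $\ell\leq2D$. Choose it in its conjugacy class so that its axis contains a point $x$ with $d(o,x)\leq D$. Use $x$ as base point, with $g=\mathrm{diag}(\mu,\mu^{-1})$ and $|\mu|^2=e^\ell$. The diagonal elements of $\Gamma$ are the powers of $g$.

Let $h\in\Gamma$ be non-diagonal, with $\|h\|\leq e^D$. We shall show that $g,h\in\Gamma'$, which by (a) gives $\Gamma\subset\Gamma'$. Replacing $h$ by its inverse if necessary, assume $|h_{11}|\geq|h_{22}|$. Apply (\ref{gap}) to $h^2$, for which $\tr^2(h^2)-4=\tr^2h\,(\tr^2h-4)$. This gives $|\tr h|\geq e^{-D}/\sqrt{10}$, and so $|h_{11}|\geq e^{-D}/(2\sqrt{10})$.

Let $m$ be the least integer with $m\ell\geq5D+7$. For $j=0,1,2,3$ put
\[
w_j=g^mhg^{m+j}=\begin{pmatrix}\mu^{2m+j}h_{11}&\mu^{-j}h_{12}\\ \mu^{j}h_{21}&\mu^{-2m-j}h_{22}\end{pmatrix}.
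\]
Since $m\ell<7D+7$,
\begin{equation}\label{wlen}
d(x,w_jx)\leq(2m+3)\ell+2D\leq22D+14\;.
\end{equation}
In particular $w_j$ is visible.

The diagonal entries of $w_j$ differ by at least $|\mu|^je^{4D+7}/7$ in modulus. The other two entries have modulus at most $|\mu|^je^D$. So the traceless part of $w_j$ is proportional to
\[
N_j=\frac1{\sqrt{1+\beta\beta'}}\begin{pmatrix}1&\beta\\ \beta'&-1\end{pmatrix},\qquad
|\beta|,|\beta'|\leq14\,e^{-3D-7}<\frac{e^{-3D}}{78}\;.
\]
Thus $\|N_j-\mathrm{diag}(1,-1)\|\leq\varepsilon$, where $\varepsilon=e^{-3D}/70$. A rotation about the axis of $w_j$ has the form $R=\cos\alpha+iN_j\sin\alpha$. Hence $\|R^{\pm1}-U^{\pm1}\|\leq\varepsilon$ for $U=\mathrm{diag}(e^{i\alpha},e^{-i\alpha})$, and $d(x,Rx)\leq2\varepsilon$.

\emph{Step 4: at most one $w_j$ lies outside $\Gamma'$.} Suppose $w=w_j\notin\Gamma'$. By (\ref{mirror}), $\bar w\in\Gamma'$, and $R_j=w^{-1}\bar w$ is a nontrivial rotation about the axis of $w$.

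Let $k\in\Gamma$ satisfy $d(x,kx)\leq2D+1$, and take $k'\in\Gamma'$ with the same form. By (\ref{wlen}), the element $\bar wk'\bar w^{-1}$ of $\Gamma'$ moves $o$ by at most
\[
2(22D+14)+(2D+1)+2D=48D+29<2a\;.
\]
Its form is therefore that of an element of $\Gamma$. Conjugating by $w^{-1}$, we see that $q_k\circ R_j^{-1}$ is the form of an element of $\Gamma$. The same argument with $w^{-1}$ in place of $w$ applies to $q_k\circ R_j$.

Suppose now that $w_i$ and $w_j$, with $i\neq j$, both lie outside $\Gamma'$. Put $\delta=R_iR_jR_i^{-1}R_j^{-1}$. Diagonal matrices commute, so $\|\delta^{\pm1}-1\|\leq(1+\varepsilon)^4-1$.

Take $k\in\Gamma$, $k\neq1$, with $\|k\|\leq e^D$. Conjugation by one rotation adds at most $4\varepsilon$ to a displacement at $x$, and $16\varepsilon<1$. So the preceding observation can be applied four times. It gives an element $k_1=\delta\tilde k\delta^{-1}$ of $\Gamma$, with $\tilde k\in\{k^{\pm1},\bar k^{\pm1}\}$.

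The matrix $\tilde k$ commutes with $k$ and has the same norm. Consequently
\[
\|k_1-\tilde k\|\leq[(1+\varepsilon)^8-1]\,e^D\leq9\varepsilon e^D\;,\qquad
\|kk_1-k_1k\|\leq18\varepsilon e^{2D}\;.
\]
It follows that
\[
|\tr[k,k_1]-2|=|\det(kk_1-k_1k)|\leq(18/70)^2e^{-2D}<0.07\,e^{-2D}\;.
\]
Then $|\tr^2[k,k_1]-4|<\frac12e^{-2D}$, and (\ref{gap}) forces $k$ and $k_1$ to commute. So $\delta$ preserves the axis of $k$. It does not exchange the endpoints, because $\tr\delta\neq0$.

Applying this to two generators with different axes gives $\delta=1$. The non-scalar matrices $R_i$ and $R_j$ then commute, so $w_i$ and $w_j$ have the same axis. This is also the axis of $w_i^{-1}w_j=g^{j-i}$. Hence $w_i$ is diagonal, and so is $h$, a contradiction.

\emph{Step 5: conclusion.} Two consecutive members of $w_0,\dots,w_3$ lie in $\Gamma'$. Hence so does $g=w_j^{-1}w_{j+1}$, and then so does $h$. Thus $\Gamma\subset\Gamma'$.

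If the inclusion were proper, there would be $g'\in\Gamma'\setminus\Gamma$ with $|g'|\leq D$. By (\ref{mirror}), $\bar g'\in\Gamma\subset\Gamma'$. Then $\Gamma'$ would contain the nontrivial rotation $g'^{-1}\bar g'$, although it acts freely. So $\Gamma=\Gamma'$.
\end{proof}

The constants are not optimal, but the order of growth is. Take a closed orientable $H^3/\Gamma_0$ with a homomorphism $\psi$ of $\Gamma_0$ onto $\mathbb Z$, and put $\Gamma_k=\psi^{-1}(k\mathbb Z)$. The corresponding covers have diameter $O(k)$. There is a constant $c$, independent of $o$, with $|\psi(g)|\leq c|g|$. For $2a\leq k/c$, the visible elements of $\Gamma_k$ and of $\Gamma_{2k}$ are just those of $\ker\psi$. The two manifolds have different volumes, yet they have the same signature for every observer.

\head{The Seifert-Weber universe}

In particular cases a much smaller depth is enough. The Seifert-Weber group $\Gamma$ is generated by twelve screw motions along the six face axes of a regular dodecahedron with centre $o$. They have a common handedness and type $(H,3\pi/5,0)$, where $\cosh H=\frac32+\sqrt5$, so that $H\simeq1.993$. The circumradius of the dodecahedron is about $1.903$. Define $H_2\simeq2.789$ by
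\[
\cosh H_2=\cosh^2H-\sinh^2H/\sqrt5\simeq8.163\;.
\]

\begin{theorem}\label{thm3}
At any depth $a>H_2/2$, and in particular at the depth $a=1.44$ of \cite{GRT}, every universe with the signature of the centred Seifert-Weber universe is isometric to it.
\end{theorem}

The ball of radius $1.44$ does not even cover the manifold.

\begin{proof}
By Theorem~\ref{thm1}, the signature at one depth determines it at all smaller depths. So we may assume $a\leq1.44$.

A screw motion of type $(H,3\pi/5,0)$ has the form $g=\cosh\frac L2+\sinh\frac L2\;\mathbf n\cdot\boldsymbol\sigma$. Here $\boldsymbol\sigma$ denotes the Pauli matrices, $\mathbf n$ is a real unit vector, and $L=H\pm3\pi i/5$. For two such motions, with $c=\mathbf n\cdot\mathbf n'$,
\begin{align}
\cosh|gg'|&=\cosh^2H+c\,\sinh^2H\;,\label{sw1}\\
\tfrac12\tr(gg')&=\cosh\tfrac L2\cosh\tfrac{L'}2+c\,\sinh\tfrac L2\sinh\tfrac{L'}2\;.\label{sw2}
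\end{align}

Suppose their axes are distinct. The trace is real if $L'=\bar L$, and it is not real if $L'=L$. So $gg'$ has zero twist exactly when the two handednesses differ. Moreover, the axis of $gg'$ misses $o$. Indeed, in the vector part of $gg'$ the coefficients of $\mathbf n\times\mathbf n'$ and of $\mathbf n$ have the non-real ratio $i\tanh(L'/2)$, so that part is not proportional to a real vector.

We claim that the visible elements of $\Gamma$ are the twelve generators and their products with $c=-1/\sqrt5$. These are the isometries listed in \cite{Tei}. Suppose another exists, and take one, $g$, with $|g|$ least. Let $g_1$ be the generator for which $g_1o$ is nearest to $go$. Since $go$ is outside the Dirichlet domain, $|g_1^{-1}g|<|g|$.

The directions of $go$ and $g_1o$ make an angle whose cosine is at least $[(5+2\sqrt5)/15]^{1/2}>0.7946$, the value at a vertex. Hence
\[
\cosh|g_1^{-1}g|\leq\cosh H\cosh|g|-2.86\sinh|g|<8<\cosh H_2\;.
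\]
The middle inequality holds because the expression is convex in $|g|$ and is below $8$ at $|g|=0$ and $|g|=2.88$. By minimality, $g_1^{-1}g$ is a generator. Among products of two generators, (\ref{sw1}) shows that only those with $c=-1/\sqrt5$ are visible. This contradiction proves the claim. Thus every visible element other than a generator has $|g|=H_2$ and nonzero twist.

Now let $\Gamma'$ give the same signature at $o$. By Theorem~\ref{thm1} it has twelve elements of type $(H,3\pi/5,0)$. They lie on six distinct axes $\pm\mathbf n_i$, because $\Gamma'$ contains no rotation.

Take two of these axes, oriented so that $c\leq0$. If $c\leq-1/\sqrt5$, the product is visible by (\ref{sw1}). Its axis misses $o$, so it moves $o$ by exactly $H_2$, and $c=-1/\sqrt5$. Thus $|\mathbf n_i\cdot\mathbf n_j|\leq1/\sqrt5$ for all $i\neq j$. On the other hand,
\[
\sum_{i,j}(\mathbf n_i\cdot\mathbf n_j)^2=\tr\Big[\Big(\sum_i\mathbf n_i\mathbf n_i^{T}\Big)^2\Big]\geq\frac{6^2}{3}=6+\frac{30}{5}\;.
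\]
So equality holds for every pair.

Take $\mathbf n_1$ as pole and orient the others so that $\mathbf n_1\cdot\mathbf n_j=1/\sqrt5$. Their azimuths then differ by $\pm72^\circ$ or $\pm144^\circ$. The six axes are therefore the face axes of a regular dodecahedron. Every pair of axes yields a visible product, whose twist must be nonzero, so all six handednesses agree.

After an isometry fixing $o$ we thus have $\Gamma\subset\Gamma'$. If the inclusion were proper, some nontrivial element of $\Gamma'$ would move $o$ by at most the circumradius. This is less than $H$, and no such type occurs.
\end{proof}

\head{Exceptional observers}

The words ``almost every'' cannot be removed from Theorem~\ref{thm2}, even at unlimited depth.

\begin{theorem}\label{thm4}
For every $k$ there are $k$ pairwise non-homeomorphic closed orientable manifolds $H^3/\Gamma_j$ and a geodesic of $H^3$ with the following property. For every observer on this geodesic, the $k$ signatures coincide at every depth.
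\end{theorem}

The proof combines Vesnin's covers of L\"obell polyhedra \cite{Ves}, the subspaces of pseudoregulus type known in finite geometry \cite{CZ}, and the commensurator argument familiar from isospectral constructions (see e.g.\ \cite{GR}).

\begin{proof}
Let $m$ be an odd prime and $N=2^m-1$. The L\"obell polyhedron is the compact right-angled polyhedron with two $N$-gonal bases and two rings of $N$ pentagons. It has a rotational symmetry $\varrho$ of order $N$. Let $\mathcal W$ be the group generated by the reflections in its faces. Let $\psi:\mathcal W\to\mathbb F_2^{\,2N+2}$ be the homomorphism that sends each of these reflections to its own basis vector.

Let $\mathbb F$ be the field with $2^m$ elements, and let $\zeta$ generate $\mathbb F^*$. Embed $\mathbb F^2$ in $\mathbb F_2^{\,2N+2}$ as follows. The vector of $(x,y)$ has entries $\mathrm{Tr}(x\zeta^l)$ on the first ring and $\mathrm{Tr}(y\zeta^l)$ on the second, for $l\in\mathbb Z/N$, and has entry $0$ on the bases. Each nonzero $x$ or $y$ gives $2^{m-1}$ nonzero entries. With a suitable sense of rotation, conjugation by $\varrho$ acts as $(x,y)\mapsto(\zeta x,\zeta y)$. Define
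\[
U_j=\{(x,x^{2^j}):x\in\mathbb F\}\;,\qquad\Gamma_j=\psi^{-1}(U_j)\;,\qquad1\leq j\leq m-1\;.
\]

Each $U_j$ is an additive subgroup, and its nonzero vectors have $2^m$ nonzero entries. This number is even, so $\Gamma_j$ preserves orientation. A nontrivial element of finite order in $\mathcal W$ is conjugate into the stabilizer of a vertex, so its image has one, two or three nonzero entries. Hence $\Gamma_j$ acts freely, and $H^3/\Gamma_j$ is a closed orientable manifold.

Since $m$ is prime, $2^j-1$ is coprime to $N$. The ratio $y/x=x^{2^j-1}$ therefore takes each value in $\mathbb F^*$ once on $U_j\setminus\{0\}$. So $U_j\setminus\{0\}$ contains exactly one point from each orbit of $\varrho$ in $\mathbb F^*\times\mathbb F^*$. Conjugating each fibre of $\psi$ by a suitable power of $\varrho$ now gives a bijection from $\Gamma_i$ to $\Gamma_j$. If $o$ is on the axis of $\varrho$, this bijection preserves types. By (\ref{sigformula}) the signatures agree at every depth.

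It remains to count topologies. The polyhedron has $4N$ vertices, and coning its triangulated boundary cuts it into fewer than $8N$ tetrahedra. Each has volume below $1.02$. So the group $\mathcal G=\langle\mathcal W,\varrho\rangle$ has covolume below $9$.

There are only finitely many conjugacy classes of arithmetic lattices of bounded covolume in $H^3$ \cite{Bor81}. As $\mathcal G$ contains an element of order $N$, it is non-arithmetic for large $m$. Its commensurator $\mathcal G^*$ in the full isometry group is then discrete \cite{Mar}. Covolumes of lattices have a universal lower bound $v_0>0$ \cite{KM}, so $[\mathcal G^*:\mathcal G]\leq9/v_0$.

Fix $i$. By Mostow rigidity, if $H^3/\Gamma_j$ is homeomorphic to $H^3/\Gamma_i$, then $\Gamma_j=\delta_j\Gamma_i\delta_j^{-1}$ for an isometry $\delta_j$. This isometry lies in $\mathcal G^*$.

If $\mathcal G\delta_j=\mathcal G\delta_l$, then $\Gamma_j$ and $\Gamma_l$ are conjugate in $\mathcal G$. They are normal in $\mathcal W$, so $U_l=bU_j$ for some $b\in\mathbb F^*$. This means that $bx^{2^j}=b^{2^l}x^{2^l}$ for all $x\in\mathbb F$. Both degrees are below $2^m$, which forces $j=l$.

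Each homeomorphism type therefore occurs at most $9/v_0$ times among our $m-1$ manifolds. Letting $m$ grow proves the theorem.
\end{proof}

\section{Concluding Remarks}
\label{remarks}

Hyperbolic universes produce no topological spikes, and the signature of \cite{GRT} was designed to display the weaker traces that they do leave. We have determined exactly what those traces contain: the list of triples $(\ell,\theta,\rho)$ of the visible isometries. In particular the contributions never cancel, and the signature is nonzero precisely when the depth exceeds the injectivity radius at the observer. For every observer it also reveals the length and unsigned twist of each closed geodesic shorter than $2(a-D)$.

This list determines the universe for almost every observer at a depth linear in the diameter. It can fail to do so at all depths along a whole geodesic of observers. The proof of Theorem~\ref{thm2} takes from the signature only the set of numbers $|g|$. It thus shows as well that, at almost every point, the lengths of the geodesic loops shorter than $48D+30$ determine the pointed manifold among closed orientable hyperbolic $3$-manifolds.

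The results rest on the following idealizations.
\begin{enumerate}
\item[(i)] The sources are independent, uniformly distributed, comoving and permanent. The survey is complete and covers the full sky, and the curvature radius is known.
\item[(ii)] The signature is an exact ensemble mean, known without binning. The proof of Theorem~\ref{thm1} uses analytic continuation and gives no stability estimate, so we make no claim about the noise of a single catalogue.
\item[(iii)] The depth in Theorem~\ref{thm2} lies far beyond any realistic horizon. That theorem is a statement of principle, whereas Theorems~\ref{thm1} and~\ref{thm4} hold at every depth.
\end{enumerate}

Theorem~\ref{thm3} suggests that the general depth bound can be lowered considerably. It would be interesting to know whether, for almost every observer, it is enough that the observed ball cover the manifold. We also leave open whether the exceptional observers are always confined to curves.

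\begin{thebibliography}{99}
\bibitem{Copi} C.J. Copi \emph{et al.}, \emph{The topology of the universe}, arXiv:2606.24886.
\bibitem{LeLaLu} R. Lehoucq, M. Lachi\`eze-Rey and J.-P. Luminet, \emph{Cosmic crystallography}, gr-qc/9604050.
\bibitem{GTRB} G.I. Gomero, A.F.F. Teixeira, M.J. Rebou\c{c}as and A. Bernui, \emph{Spikes in cosmic crystallography}, gr-qc/9811038.
\bibitem{GRT} G.I. Gomero, M.J. Rebou\c{c}as and A.F.F. Teixeira, \emph{A topological signature in cosmic topology}, gr-qc/9911049.
\bibitem{GRT01} G.I. Gomero, M.J. Rebou\c{c}as and A.F.F. Teixeira, \emph{Signature for the shape of the universe}, gr-qc/0105048.
\bibitem{BT99} A. Bernui and A.F.F. Teixeira, \emph{Cosmic crystallography: three multi-purpose functions}, astro-ph/9904180.
\bibitem{BT00} A. Bernui and A.F.F. Teixeira, \emph{Cosmic crystallography: the euclidean isometries}, gr-qc/0003063.
\bibitem{Tei} A.F.F. Teixeira, \emph{Cosmic crystallography: the hyperbolic isometries}, gr-qc/0010107.
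\bibitem{UzLeLu} J.-P. Uzan, R. Lehoucq and J.-P. Luminet, \emph{A new crystallographic method for detecting space topology}, astro-ph/9903155.
\bibitem{Gom} G.I. Gomero, \emph{Determining the shape of the universe using discrete sources}, Class. Quantum Grav. \textbf{20} (2003) 4775.
\bibitem{GGTZ} I. Gkioulekas, S.J. Gortler, L. Theran and T. Zickler, \emph{Determining generic point configurations from unlabeled path or loop lengths}, arXiv:1709.03936.
\bibitem{WX} E.L. Wyman and Y. Xi, \emph{Can you hear your location on a manifold?}, arXiv:2304.04659.
\bibitem{Sun} T. Sunada, \emph{Riemannian coverings and isospectral manifolds}, Ann. Math. \textbf{121} (1985) 169.
\bibitem{BCDS} P. Buser, J. Conway, P. Doyle and K.-D. Semmler, \emph{Some planar isospectral domains}, Int. Math. Res. Notices (1994) 391.
\bibitem{FKX} S. Fan, S.-L. Kong and Y. Xi, \emph{Hidden symmetries and echolocation}, arXiv:2611.20007.
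\bibitem{MR} C. Maclachlan and A.W. Reid, \emph{The Arithmetic of Hyperbolic 3-Manifolds} (Springer, 2003).
\bibitem{Bor60} A. Borel, \emph{Density properties for certain subgroups of semi-simple groups without compact components}, Ann. Math. \textbf{72} (1960) 179.
\bibitem{Jor} T. J{\o}rgensen, \emph{On discrete groups of M\"obius transformations}, Amer. J. Math. \textbf{98} (1976) 739.
\bibitem{Ves} A.Yu. Vesnin, \emph{Three-dimensional hyperbolic manifolds of L\"obell type}, Siberian Math. J. \textbf{28} (1987) 731.
\bibitem{CZ} B. Csajb\'ok and C. Zanella, \emph{On the equivalence of linear sets}, arXiv:1501.03441.
\bibitem{GR} S. Garoufalidis and A.W. Reid, \emph{Constructing 1-cusped isospectral non-isometric hyperbolic 3-manifolds}, arXiv:1509.05309.
\bibitem{Bor81} A. Borel, \emph{Commensurability classes and volumes of hyperbolic 3-manifolds}, Ann. Scuola Norm. Sup. Pisa \textbf{8} (1981) 1.
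\bibitem{Mar} G.A. Margulis, \emph{Discrete Subgroups of Semisimple Lie Groups} (Springer, 1991).
\bibitem{KM} D.A. Kazhdan and G.A. Margulis, \emph{A proof of Selberg's hypothesis}, Mat. Sbornik \textbf{75} (1968) 163.
\end{thebibliography}

\end{document}
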